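\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\wconv}{\Rightarrow}
\newcommand{\B}{B_{\Psi_2, \infty}^{1/2}}
\newcommand{\Brho}{B_{\Psi_2, \infty}^{\rho}}

\title{Sharp bounds for Besov-Orlicz moduli\\ without chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
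\noindent
Mies recently bounded the sub-Gaussian Orlicz modulus of a stochastic process with the optimal constant, and deduced the exact modulus of Brownian motion and an invariance principle in Besov-Orlicz spaces.
His argument is based on chaining along a two-parameter grid.
We give a short, elementary proof of the same bound under the same assumptions.
By Chebyshev's inequality and Tonelli's Theorem, the lags at which the modulus is too large form a set of small measure.
Every lag is therefore a sum of two lags outside this set, and one application of the triangle inequality completes the proof.
The method also recovers the rate of convergence and the limit theorems.
For Brownian motion, it turns the known upper limit into a limit and extends the rate to all separable Banach spaces.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be centered iid random variables, and write their polygonal partial sum process as
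\begin{align}
    S_n(u) = \sqrt{n}\int_0^u X_{\lceil nv\rceil}\, dv, \qquad u\in[0,1]. \label{eqn:partialsum}
\end{align}
If the variance is finite, $S_n$ converges weakly in $C[0,1]$ to a Brownian motion $W$.
Starting with the Hölderian result of \citet{lamperti}, this convergence has been carried over to a range of finer topologies; see \citet{giraudo} for recent work on Besov spaces.
How far one can go is dictated by the regularity of $W$.
When increments of lag $h$ are measured in the Orlicz norm of $\Psi_2(x)=e^{x^2}-1$, the resulting modulus $\omega_{\Psi_2}(h,W)$ is of order $\sqrt{h}$, with no logarithmic factor \citep{ciesielski}.
\citet{hytonen} gave a direct proof, valid in Banach spaces, via second moments at the dyadic lags, and \citet{belfadli} treat further Gaussian processes.
These arguments pass to equivalent norms and do not identify the constant.

The constant was found by \citet{mies}.
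His main theorem concerns processes $Z$ whose increments of lag $h$ have sub-Gaussian norm at most $\tau\sqrt{h}$, and which are independent beyond, and smooth below, some scale $h_0\geq 0$.
It asserts that
\begin{align}
    P\left( \sup_{h\leq\delta} \frac{\omega_{\Psi_2}(h,Z)}{\sqrt{h}} > \tau(1+\epsilon)\right) \longrightarrow 0 \quad\text{as }\delta\downarrow 0,\quad\text{uniformly in }h_0. \label{eqn:intro}
\end{align}
This is the source of both the exact Brownian constant $\sqrt{8/3}$ and the Besov-Orlicz invariance principle in that paper.
The original proof, which is the only one we know of, has two parts.
A single lag is treated by a differential inequality for exponential moments, a blocking scheme, and the inequality of \citet{vonbahr}.
Uniformity in $h$ is then obtained by chaining.
Since the dyadic grid would lose a constant factor, the chaining uses the lags $j2^{-i}$ with $j\leq 2^{i\zeta}$, where $\zeta$ is tuned to $\epsilon$, together with an infinite binary expansion of the remainder.

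In this paper, we prove \eqref{eqn:intro} without any grid.
Call a lag bad if the desired bound fails there.
We make no attempt to exclude bad lags by a union bound, and only show that they form a set $H$ for which $\int_H dt/t$ is small.
This is a first moment computation, and its only input is Chebyshev's inequality for one lag at a time.
Such a set is too thin to meet every pair $\{b,h-b\}$ with $b$ small relative to $h$.
Thus every $h$ is a sum of two good lags, one of which is negligible, and subadditivity of the modulus gives the bound at $h$ with nearly the same constant.

The ingredients are classical.
Writing a number as a sum of two points outside a small set is the argument of \citet{steinhaus}, and it is the standard way to show that measurable subadditive functions are locally bounded \citep[Ch.~VII]{hille}.
Controlling all scales by one random integral is in the spirit of \citet{garsia}, although their lemma is not used.
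Our estimate for a single lag combines the truncation from the weak law of large numbers with a variance bound like that of \citet{hytonen}.
What we add is the observation that these devices suffice for the sharp constant.

Section \ref{sec:modulus} states the main theorem, with an explicit bound, and the corresponding rate.
The consequences for Brownian motion and for partial sums follow in Sections \ref{sec:Brownian} and \ref{sec:Donsker}.
Proofs are given in the Appendix, whose first two subsections contain the entire proof of the main theorem.
No result of \citet{mies} is used anywhere.

\paragraph{Notation}
Throughout, $(\X,|\cdot|)$ is a separable Banach space, $\Leb$ is Lebesgue measure, and $N$ is a standard normal random variable.
Minimum and maximum are written $\wedge$ and $\vee$.
Processes are jointly measurable, so that their Orlicz moduli are defined, and probability spaces are complete.

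\section{Preliminaries on Orlicz moduli}\label{sec:prelim}

We recall the definitions and record three elementary facts.

\begin{definition}
    For a measurable $\X$-valued function $g$ on a space with measure $\mu$, let $\|g\|_{\Psi_2} = \inf\{K>0: \int \Psi_2(|g|/K)\, d\mu\leq 1\}$.
    We take $\mu=P$ for random variables and $\mu=\Leb$ for functions on an interval.
    For $f:[0,1]\to\X$ and $h\in(0,1)$, the modulus $\omega_{\Psi_2}(h,f)\in[0,\infty]$ is the norm of $f(\cdot+h)-f$ on $[0,1-h]$.
\end{definition}

\begin{definition}
    Let $\rho$ be continuous and increasing on $[0,1]$ with $\rho(0)=0$, and set $|f|_{\Brho} = \sup_{0<h<1} \omega_{\Psi_2}(h,f)/\rho(h)$.
    The Besov-Orlicz space $\Brho$ is defined by the norm $\|f\|_{\Brho}=\|f\|_{\Psi_2}+|f|_{\Brho}$.
    For $\rho(h)=\sqrt{h}$, it is denoted by $\B$.
\end{definition}

First, monotone convergence shows that for $K>0$,
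\begin{align}
    \|g\|_{\Psi_2}\leq K \quad\iff\quad \int \Psi_2(|g|/K)\, d\mu\leq 1. \label{eqn:modular}
\end{align}
Second, an increment of lag $a+b$ is the sum of an increment of lag $a$ and a shifted increment of lag $b$, so the triangle inequality gives
\begin{align}
    \omega_{\Psi_2}(a+b,f)\leq \omega_{\Psi_2}(a,f)+\omega_{\Psi_2}(b,f), \qquad a,b>0,\quad a+b<1. \label{eqn:subadd}
\end{align}
Third, $(1+y)^p-1\geq (py)\vee y^p$ for $y\geq 0$ and $p\geq 1$. With $y=\Psi_2(x/\sqrt{p})$, this reads
\begin{align}
    \Psi_2(x/\sqrt{p})\leq \Psi_2(x)/p \qquad\text{and}\qquad \Psi_2(x/\sqrt{p})^p\leq \Psi_2(x). \label{eqn:power}
\end{align}

\section{Regularity of processes with sub-Gaussian increments}

\subsection{The sharp bound for the modulus}\label{sec:modulus}

Our main object is Theorem 3.1 of \citet{mies}, which we obtain in the following explicit form.

\begin{theorem}\label{thm:main}
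    Let $\tau>0$ and $h_0\geq 0$, and let $G$ be a function with $G(r)\to0$ as $r\to\infty$.
    Suppose that the $\X$-valued process $(Z_u)_{u\in[0,1]}$ has the following properties.
    \begin{itemize}
        \item[(i)] $\|Z_u-Z_v\|_{\Psi_2}\leq \tau\sqrt{|u-v|}$ for $u,v\in[0,1]$.
        \item[(ii)] $Z_{v_1}-Z_{u_1}$ is independent of $Z_{v_2}-Z_{u_2}$ whenever $u_1<v_1$ and $v_1+h_0\leq u_2<v_2$.
        \item[(iii)] There is a random variable $R$ with $P(R>r)\leq G(r)$ for $r>0$, such that $\omega_{\Psi_2}(h,Z)\leq Rh/\sqrt{h_0}$ for all lags $0<h\leq h_0$.
    \end{itemize}
    Then, with an absolute constant $C$, and for all $\epsilon,\delta\in(0,1)$,
    \begin{align}
        P\left( \sup_{h\leq\delta} \frac{\omega_{\Psi_2}(h,Z)}{\sqrt{h}} > \tau(1+\epsilon)\right) \;\leq\; G(\tau\delta^{-1/4}) + C\epsilon^{-5}\delta^{\epsilon/4}. \label{eqn:main}
    \end{align}
\end{theorem}

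The right hand side depends on $(\tau,\epsilon,G,\delta)$ only and vanishes as $\delta\downarrow0$.
The restriction to $\epsilon<1$ is no loss, because the left hand side decreases in $\epsilon$.
If $h_0=0$, condition (iii) is empty and we may take $R=0$ and $G=0$.

A rate is available if the increments have slightly more integrability at the level $\tau$ itself.
For $p\in(1,2]$, consider the condition
\begin{itemize}
    \item[(i)$_p$] $\displaystyle A:=\sup_{u\neq v}\,\E\left[ \Psi_2\left( \frac{|Z_u-Z_v|}{\tau\sqrt{|u-v|}}\right)^p\right]<\infty$.
\end{itemize}

\begin{theorem}\label{thm:rate}
    Assume (i), (ii), (iii) and (i)$_p$. Then, for $h\in(0,1)$ and $r\in(0,1]$,
    \begin{align}
        P\left(\omega_{\Psi_2}(h,Z)>\tau(1+r)\sqrt{h}\right) \leq 48A\,(h+h_0)^{p-1}r^{-p}. \label{eqn:one-lag}
    \end{align}
    If $0<s<\frac{p-1}{p+2}$, then almost surely the function $h^{-s}[\omega_{\Psi_2}(h,Z)/\sqrt{h}-\tau]$ is bounded above on $(0,1)$, and its upper limit as $h\to0$ is at most zero.
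\end{theorem}

\begin{remark}
    Theorem 3.2 of \citet{mies} gives the range $s<\frac{1}{10}$ when (i)$_p$ is replaced by $\E \exp(\lambda|Z_u-Z_v|)\leq\kappa\exp(\frac{3}{16}\tau^2\lambda^2|u-v|)$ for all $\lambda\in\R$.
    This is a special case, by the usual Gaussian linearization, which is also used there.
    If a real random variable $\xi$ satisfies $\E e^{\lambda\xi}\leq\kappa e^{c^2\lambda^2/2}$ for all $\lambda$, and $N$ is independent of $\xi$, then
    \begin{align}
        \E e^{\alpha\xi^2} = \E e^{\sqrt{2\alpha}N\xi} \leq \kappa\, \E e^{\alpha c^2N^2} = \frac{\kappa}{\sqrt{1-2\alpha c^2}}, \qquad 0\leq\alpha<\frac{1}{2c^2}. \label{eqn:linearization}
    \end{align}
    Taking $\xi=|Z_u-Z_v|/(\tau\sqrt{|u-v|})$, $c^2=\frac38$ and $\alpha=p$ gives (i)$_p$ for all $p\in(1,\frac43)$, and $\frac{p-1}{p+2}\to\frac1{10}$ as $p\to\frac43$.
\end{remark}

Both theorems rest on two lemmas.
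The first is a weak law of large numbers, and the second is the Steinhaus argument.

\begin{lemma}\label{lem:weak-law}
    Let $(V_u)_{u\in I}$ be a nonnegative process on an interval $I\subset[0,1]$, with $\E V_u^p\leq A$ for all $u$ and some $p\in(1,2]$.
    Let $d>0$, and suppose that $V_u$ and $V_v$ are independent whenever $|u-v|\geq d$. Then
    \begin{align*}
        P\left( \left|\int_I (V_u-\E V_u)\, du\right|\geq r\right) \leq 12A\,d^{p-1}r^{-p}, \qquad r>0.
    \end{align*}
\end{lemma}

\begin{lemma}\label{lem:split}
    Let $0<\ell\leq h/2$, and let $H$ be a measurable set with $\Leb(H\cap(0,h))<\ell$.
    Then there is a $b\in(0,\ell)$ such that $b\notin H$ and $h-b\notin H$.
\end{lemma}

\subsection{The exact modulus of vector-valued Brownian motion}\label{sec:Brownian}

Let $W$ be a Brownian motion in $\X$, that is, a centered Gaussian process with continuous paths, $W(0)=0$, and independent increments such that $W(u+h)-W(u)$ has the law of $\sqrt{h}W(1)$.
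Theorem 3.4 of \citet{mies} identifies the upper limit of $\omega_{\Psi_2}(h,W)/\sqrt{h}$.
Reading \eqref{eqn:subadd} as a lower bound for $\omega_{\Psi_2}(a,W)$, we find that the limit exists.

\begin{theorem}\label{thm:Brownian}
    Almost surely,
    \begin{align*}
        \lim_{h\to0}\frac{\omega_{\Psi_2}(h,W)}{\sqrt{h}} = \|W(1)\|_{\Psi_2},
    \end{align*}
    which equals $\sqrt{8/3}$ for standard real Brownian motion.
    Moreover, as $h\to0$, the positive part of $\omega_{\Psi_2}(h,W)/\sqrt{h}-\|W(1)\|_{\Psi_2}$ is $\mathcal{O}_P(h^s)$ for every $s<\frac14$, and almost surely $\mathcal{O}(h^s)$ for every $s<\frac1{10}$.
\end{theorem}

For $\X=\R$, these rates are Theorem 3.5 of \citet{mies}, where the vector-valued case is left open.
The extension comes from condition (i)$_p$, which is easy to check for Gaussian vectors.

\section{Invariance principles}\label{sec:Donsker}

Since \eqref{eqn:main} does not involve $h_0$, it applies to all $S_n$ at once.
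It thereby upgrades the classical invariance principle for the supremum norm to Theorems 4.1 and 4.3 of \citet{mies}, which we state together.
Convergence beyond a threshold, as in part (b), was introduced by \citet{kohne}.

\begin{theorem}\label{thm:FCLT}
    Let $\X$ have type 2, and let $X_t$ be centered iid random variables in $\X$ with $\|X_1\|_{\Psi_2}<\infty$.
    Let $W$ be the Brownian motion for which $W(1)$ has the covariance of $X_1$.
    \begin{itemize}
        \item[(a)] If $\sqrt{h}/\rho(h)\to0$ as $h\to0$, then $S_n\wconv W$ in $\Brho$.
        \item[(b)] There is a constant $K(\X)$ such that, for all $\tau\geq\tau_0:=K(\X)\|X_1\|_{\Psi_2}$,
        \begin{align*}
            |S_n|_{\B}\vee\tau \;\wconv\; |W|_{\B}\vee\tau.
        \end{align*}
        If $\X=\R$ and $\E e^{\lambda X_1}\leq e^{\sigma^2\lambda^2/2}$ for all $\lambda$, one may take $\tau_0=\sigma\sqrt{8/3}$.
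    \end{itemize}
\end{theorem}

We deduce both parts from a single coupling, so compact embeddings between Besov-Orlicz spaces are not needed.

\section{Discussion}

A chaining grid must be fine enough to preserve the constant and sparse enough for a union bound.
Integration over the lags removes this conflict, as it only requires the probability that $t$ is bad to be integrable against $dt/t$.
Independence enters once, to make the covariance of two bounded variables vanish.
In particular, we use condition (ii) exactly as it is stated, for pairs of increments, and never need joint independence of blocks.

The almost sure exponent $\frac1{10}$ reflects the term $\omega_{\Psi_2}(b,Z)$ in \eqref{eqn:subadd}: a relative error $h^s$ requires $b$ to be of order $h^{1+2s}$.
Whether the exponent can be raised to $\frac14$ for Brownian motion, as asked by \citet{mies}, is not addressed here.

\appendix
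\section{Proofs}

We abbreviate $\omega(h)=\omega_{\Psi_2}(h,Z)$.

\subsection*{Proof of Theorem \ref{thm:main}: The sharp bound}

Put $\gamma=\epsilon/2$ and $p=1+\gamma$, and define the random set of bad lags
\begin{align*}
    H=\left\{t\in(0,\delta]\,:\,\omega(t)>\tau\sqrt{pt}\right\}.
\end{align*}
Its indicator is jointly measurable by \eqref{eqn:modular} and Tonelli's Theorem.

\underline{A fixed lag is rarely bad.}
Fix $t\in(0,\delta]$ and let
\begin{align*}
    V_u=\Psi_2\left(\frac{|Z_{u+t}-Z_u|}{\tau\sqrt{pt}}\right), \qquad u\in[0,1-t].
\end{align*}
By (i) and \eqref{eqn:power}, we have $\E V_u\leq 1/p$ and $\E V_u^p\leq1$.
If $t\in H$, then $\int V_u\,du>1$, so this integral exceeds its mean by at least $1-1/p\geq\gamma/2$.
By (ii), Lemma \ref{lem:weak-law} applies with $d=t+h_0$ and yields
\begin{align*}
    P(t\in H)\leq 48\gamma^{-2}(t+h_0)^\gamma.
\end{align*}

\underline{The bad lags form a small set.}
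On the event $E=\{R\leq\tau\delta^{-1/4}\}$, condition (iii) gives $\omega(t)\leq\tau\sqrt{t}$ for $t\leq h_0\sqrt{\delta}$, so these lags are not bad.
All other lags satisfy $t+h_0\leq 2t/\sqrt{\delta}$.
Hence, by Tonelli's Theorem,
\begin{align*}
    \E\left[\mathbf{1}_E\int_H\frac{dt}{t}\right] \leq 48\gamma^{-2}\int_0^\delta\left(\frac{2t}{\sqrt\delta}\right)^\gamma\frac{dt}{t} = 48\gamma^{-3}(2\sqrt{\delta})^\gamma,
\end{align*}
and Markov's inequality gives
\begin{align}
    P\left(\int_H\frac{dt}{t}\geq\gamma^2\right) \leq G(\tau\delta^{-1/4})+48\gamma^{-5}(2\sqrt{\delta})^\gamma. \label{eqn:small-set}
\end{align}

\underline{Every lag is a sum of two good lags.}
Suppose that $\int_H dt/t<\gamma^2$, and let $h\leq\delta$.
Then $\Leb(H\cap(0,h))\leq h\int_H dt/t<\gamma^2h$.
By Lemma \ref{lem:split}, there is a $b\in(0,\gamma^2h)$ such that neither $b$ nor $h-b$ is bad.
Thus, by \eqref{eqn:subadd},
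\begin{align*}
    \omega(h)\leq\omega(h-b)+\omega(b)\leq\tau\sqrt{ph}\,(1+\gamma)=\tau(1+\gamma)^{3/2}\sqrt{h}\leq\tau(1+\epsilon)\sqrt{h}.
\end{align*}
The event in \eqref{eqn:main} is therefore contained in the event in \eqref{eqn:small-set}, which proves the theorem. \qed

\subsection*{Proof of Lemma \ref{lem:weak-law} and Lemma \ref{lem:split}}

\begin{proof}[Proof of Lemma \ref{lem:weak-law}]
    For $L>0$, let $V_u'=V_u\wedge L$ and $V_u''=V_u-V_u'$, so that $(V_u')^2\leq L^{2-p}V_u^p$ and $0\leq V_u''\leq L^{1-p}V_u^p$.
    The covariance of $V_u'$ and $V_v'$ is at most $AL^{2-p}$, and it vanishes outside the strip $|u-v|<d$, whose area in $I^2$ is at most $2d$.
    Hence
    \begin{align*}
        \Var\left(\int_I V_u'\,du\right)\leq 2dAL^{2-p}, \qquad \E\left|\int_I(V_u''-\E V_u'')\,du\right|\leq 2AL^{1-p}.
    \end{align*}
    By the inequalities of Chebyshev and Markov, each at level $r/2$, the probability in question is at most $8dAL^{2-p}/r^2+4AL^{1-p}/r$.
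    Choose $L=r/d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
    The set of $b\in(0,\ell)$ with $b\in H$ or $h-b\in H$ has measure at most $\Leb(H\cap(0,\ell))+\Leb(H\cap(h-\ell,h))\leq\Leb(H\cap(0,h))<\ell$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:rate}: Rate of convergence}

The variables $V_u=\Psi_2\big(|Z_{u+h}-Z_u|/(\tau(1+r)\sqrt{h})\big)$ satisfy $\E V_u^p\leq A$ by (i)$_p$, and $\E V_u\leq(1+r)^{-2}\leq1-r/2$ by (i) and \eqref{eqn:power}.
Lemma \ref{lem:weak-law}, at level $r/2$ and with $d=h+h_0$, gives \eqref{eqn:one-lag}.

Now fix $0<s<\frac{p-1}{p+2}$. We claim that almost surely
\begin{align}
    \omega(h)\leq\tau(1+h^s)^2\sqrt{h}\qquad\text{for all sufficiently small }h. \label{eqn:claim}
\end{align}
For $h_0>0$, this is immediate from (iii).
For $h_0=0$, let $H$ be the set of $t\in(0,1)$ with $\omega(t)>\tau(1+t^s)\sqrt{t}$.
By \eqref{eqn:one-lag},
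\begin{align*}
    \E\int_H\frac{dt}{t^{1+2s}}\leq48A\int_0^1t^{p-1-s(p+2)}\,\frac{dt}{t}<\infty.
\end{align*}
Almost surely, therefore, $\Leb(H\cap(0,h))\leq h^{1+2s}\int_{H\cap(0,h)}t^{-1-2s}\,dt=o(h^{1+2s})$.
For small $h$, Lemma \ref{lem:split} applies with $\ell=h^{1+2s}$, and \eqref{eqn:subadd} gives $\omega(h)\leq\tau(1+h^s)(\sqrt{h}+\sqrt{\ell})$.
This is \eqref{eqn:claim}.

The assertion on the upper limit follows from \eqref{eqn:claim} with a slightly larger $s$.
By \eqref{eqn:claim} and \eqref{eqn:subadd}, $\omega$ is bounded on $(0,1)$, which gives the upper bound away from zero. \qed

\subsection*{Proof of Theorem \ref{thm:Brownian}: Brownian motion}

Let $Z=W$ and $\tau=\|W(1)\|_{\Psi_2}$, which is finite by Fernique's Theorem. We may assume $\tau>0$.
Conditions (i) to (iii) hold with $h_0=0$, so Theorem \ref{thm:main} gives $\limsup_{h\to0}\omega(h)/\sqrt{h}\leq\tau$ almost surely.
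The value $\|N\|_{\Psi_2}=\sqrt{8/3}$ follows from $\E e^{\alpha N^2}=(1-2\alpha)^{-1/2}$.

\underline{For the lower bound}, fix $K\in(0,\tau)$ and let $H=\{t\in(0,1):\omega(t)\leq K\sqrt{t}\}$.
By \eqref{eqn:modular} and monotone convergence, there is an $L$ with $m:=\E[\Psi_2(|W(1)|/K)\wedge L]>1$.
The integral over $[0,1-t]$ of
\begin{align*}
    V_u=\Psi_2\left(\frac{|W(u+t)-W(u)|}{K\sqrt{t}}\right)\wedge L
\end{align*}
has mean $(1-t)m$, and it is at most one if $t\in H$.
Lemma \ref{lem:weak-law} with $p=2$ and $d=t$ shows that $P(t\in H)=\mathcal{O}(t)$ as $t\to0$.
Hence $\int_H dt/t<\infty$ almost surely.
For $\eta>0$, the interval $(h,h+\eta h)$ has $dt/t$-measure $\log(1+\eta)$, so for all small $h$ it contains a point $h+b\notin H$.
By \eqref{eqn:subadd} and the upper bound, for all small $h$,
\begin{align*}
    \omega(h)\geq\omega(h+b)-\omega(b)\geq K\sqrt{h}-2\tau\sqrt{\eta h}.
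\end{align*}
Let $\eta\downarrow0$ and $K\uparrow\tau$ along sequences.

\underline{For the rates}, let $\sigma^2$ be the supremum of $\E[l(W(1))^2]$ over linear functionals $l$ of norm at most one.
The sharp form of Fernique's Theorem states that $\E\exp(\alpha|W(1)|^2)<\infty$ for all $\alpha<1/(2\sigma^2)$ \citep[Cor.~3.2]{ledoux}.
Since $\tau\geq\sup_l\|l(W(1))\|_{\Psi_2}=\sigma\sqrt{8/3}$, this covers $\alpha=p/\tau^2$ for every $p<\frac43$.
Thus (i)$_p$ holds for all $p\in(1,\frac43)$.
Taking $p$ close to $\frac43$, Theorem \ref{thm:rate} gives the almost sure rate, and \eqref{eqn:one-lag} with $r=h^s$ and $0<s<1-\frac1p$ gives the rate in probability. \qed

\subsection*{Proof of Theorem \ref{thm:FCLT}: Invariance principles}

We use two classical facts about a separable Banach space of type 2.
First, independent centered random variables $\xi_t$ satisfy
\begin{align}
    \Big\|\sum_t\xi_t\Big\|_{\Psi_2}\leq C\,\E\Big|\sum_t\xi_t\Big|+C\Big(\sum_t\|\xi_t\|_{\Psi_2}^2\Big)^{1/2}\leq K(\X)\Big(\sum_t\|\xi_t\|_{\Psi_2}^2\Big)^{1/2}, \label{eqn:sums}
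\end{align}
by \citet[Thm.~6.21]{ledoux} and the type 2 inequality.
Second, a centered square integrable $X_1$ satisfies the central limit theorem \citep{hoffmann}, and therefore $S_n\wconv W$ in $C([0,1];\X)$ with the supremum norm \citep{kuelbs}.
We may assume that $X_1$ is not almost surely zero.

\underline{The conditions of Theorem \ref{thm:main}} are checked along the lines of \citet{mies}, with $\tau_0$ in place of $\tau$ and with $h_0=1/n$.
By \eqref{eqn:partialsum}, for $u<v$ we have $S_n(v)-S_n(u)=\sum_tw_tX_t$, where $0\leq w_t\leq1/\sqrt{n}$ and $\sum_tw_t=\sqrt{n}(v-u)$.
Hence $\sum_tw_t^2\leq v-u$, and \eqref{eqn:sums} gives (i).
In the real case of part (b), use instead \eqref{eqn:linearization} with $\xi=(S_n(v)-S_n(u))/\sqrt{v-u}$, $\kappa=1$, $c=\sigma$ and $\alpha=3/(8\sigma^2)$.
Condition (ii) holds because increments separated by $1/n$ involve disjoint sets of the $X_t$.

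For (iii), let $R$ be the Orlicz norm of $v\mapsto X_{\lceil nv\rceil}$ on $(0,1]$.
For $r>R$, Jensen's inequality gives
\begin{align*}
    \int_0^{1-h}\Psi_2\left(\frac{|S_n(u+h)-S_n(u)|}{rh\sqrt{n}}\right)du
    \leq\int_0^{1-h}\frac1h\int_u^{u+h}\Psi_2\left(\frac{|X_{\lceil nv\rceil}|}{r}\right)dv\,du\leq1,
\end{align*}
so that $\omega_{\Psi_2}(h,S_n)\leq Rh/\sqrt{h_0}$.
By \eqref{eqn:modular} and Markov's inequality, $P(R>r)\leq G(r):=\E\Psi_2(|X_1|/r)$.
This function does not depend on $n$, and tends to zero by \eqref{eqn:power}.

\underline{To pass to the limit}, use Skorokhod's representation in the separable space $C([0,1];\X)$ to assume that $D_n=\sup_u|S_n(u)-W(u)|\to0$ almost surely.
By Fatou's Lemma, $W$ also satisfies (i) with constant $\tau_0$.
Fix $\epsilon\in(0,1)$. By Theorem \ref{thm:main}, the event
\begin{align*}
    E_{n,\delta}=\left\{\omega_{\Psi_2}(h,S_n)\vee\omega_{\Psi_2}(h,W)\leq\tau_0(1+\epsilon)\sqrt{h}\;\text{ for all }h\leq\delta\right\}
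\end{align*}
satisfies $\inf_nP(E_{n,\delta})\to1$ as $\delta\to0$.
We always have $\|S_n-W\|_{\Psi_2}\leq2D_n$ and $\omega_{\Psi_2}(h,S_n-W)\leq3D_n$, because $\Psi_2(2/3)<1$.
Treating $h>\delta$ and $h\leq\delta$ separately, we find on $E_{n,\delta}$ that
\begin{align*}
    \|S_n-W\|_{\Brho}&\leq2D_n+\frac{3D_n}{\rho(\delta)}+4\tau_0\sup_{h\leq\delta}\frac{\sqrt{h}}{\rho(h)},\\
    \left|\big(|S_n|_{\B}\vee\tau\big)-\big(|W|_{\B}\vee\tau\big)\right|&\leq\frac{3D_n}{\sqrt\delta}+\epsilon\tau_0,\qquad\tau\geq\tau_0.
\end{align*}
Let $n\to\infty$, then $\delta\to0$, and then $\epsilon\to0$.
Both left hand sides tend to zero in probability, which proves (a) and (b).
The nonseparability of $\Brho$ causes no difficulty: $S_n$ is a continuous image of $(X_1,\ldots,X_n)$ and hence a separably valued Borel random element, and so is $W$, as the almost sure limit of a subsequence. \qed

\end{document}
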